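\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\bX}{\mathbf X}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\nv}{\mathrm{nv}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spa}{Spa}
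\DeclareMathOperator{\tr}{tr}
\newcommand{\wh}{\widehat}
\newcommand{\bs}{\backslash}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{One prime suffices for $p$-adic uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Cherednik's theorem \cite{Ch} describes a Shimura curve, at a prime $v$ where its quaternion algebra ramifies, by means of a second algebra in which the invariants at $v$ and at the split real place are interchanged. The second algebra is definite, so its Shimura variety is a profinite set. The curve is a quotient of the product of this set with the Drinfeld halfplane $\Omega^2_{F_v}$. Drinfeld \cite{Dr} proved an integral version over $\BQ$. Unitary groups, at primes which split in the CM field, were treated by Rapoport--Zink \cite{RZ}, Boutot--Zink \cite{BZ} and Varshavsky \cite{V}.

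Kudla and Rapoport \cite{KR} found integral uniformization for binary hermitian spaces which are anisotropic at non-split primes $v$ with $F_v=\BQ_p$. For curves, the restriction on $F_v$ was removed by Kudla, Rapoport and Zink \cite{KRZ}, and variants are due to Rapoport and Wang \cite{RW}. For recent work on the subject, see also \cite{ShW}. The theorems of \cite{KR,KRZ,RW} require a special situation at \emph{every} prime above $p$: each indefinite real place must be matched with an anisotropic prime of its own.

We show here that one suitable prime is enough, with no condition at the others. The profinite set is then replaced by a Shimura variety of smaller dimension.

Let $K$ be a CM field with totally real subfield $F$, and let $p$ be any prime number. We fix an isomorphism $\BC\simeq\BC_p$, so that each real place of $F$ induces a prime above $p$. Let $V$ be a hermitian space of dimension $2$ over $K$. Let $S$ be a non-empty set of primes $v\mid p$ of $F$ which do not split in $K$ and at which $V$ is anisotropic. For each $v\in S$ let $\tau_v$ be a real place which induces $v$ and at which $V$ has signature $(1,1)$. If $V$ is indefinite at all real places, as in \cite[Thm.~1.2]{KR}, then $\tau_v$ always exists.

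By the product formula there is a hermitian space $V'$ which is split at the primes $v\in S$, definite at the places $\tau_v$, and locally identified with $V$ elsewhere. Let $G$ and $G'$ be the groups of similitudes with rational multiplier. Let $\Sh$ and $\Sh'$ be their Shimura varieties at infinite level, so that $\dim\Sh'=\dim\Sh-|S|$. Both are defined over the field $k\subset\BC_p$ generated over $\BQ_p$ by the reflex field of $V$ and the images of the embeddings of $K$ above the $\tau_v$. Put
\[
U_S=\prod_{v\in S}\mathrm U(V_v),\qquad J=\prod_{v\in S}\mathrm U(V'_v),\qquad
\Omega_S=\prod_{v\in S}\Omega^2_{F_v}\otimes_{F_v,\tau_v}k .
\]
The group $U_S$ is compact, $G'(\BA_f)$ acts on $\Omega_S$ through $\prod\PGL_2(F_v)$, and $G(\BA_f)/U_S=G'(\BA_f)/J$.

\begin{theorem}\label{ThmA}
There are a $U_S$-torsor $M_S\to\Omega_S$ and a $G(\BA_f)$-equivariant isomorphism of diamonds over $k$,
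\[
\Sh\simeq (M_S\times \Sh')/J .
\]
Let $C\subset G(\BA_f)$ be a neat open compact subgroup containing $U_S$, and define $C'\subset G'(\BA_f)$ by $C'/J=C/U_S$. Then
\[
\Sh_C\simeq(\Omega_S\times\Sh')/C' .
\]
\end{theorem}

Nothing is assumed about $p$ or the ramification of $K$ and $F$, and further indefinite places may induce a prime of $S$. For example, let $F$ be real quadratic and let $\Sh_C$ be a surface. In \cite{KR}, $p$ has to split in $F$ and $V$ has to be anisotropic at both primes. Theorem \ref{ThmA} also applies if $V$ is anisotropic at only one of them, and at an anisotropic prime which is inert or ramified over $\BQ$. It expresses the surface in terms of $\Omega^2_{F_v}$ and a tower of Shimura curves. At the other extreme, if the $\tau_v$ exhaust the indefinite places, then $\Sh'(\BC_p)=G'(\BQ)\bs G'(\BA_f)$. Over $\BC_p$ the right hand side is then the quotient $G'(\BQ)\bs[\Omega_S\times G(\BA_f)/C]$ of \cite{KR,KRZ}.

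There is also an integral version. Let $O$ be the ring of integers of $\breve k$, and let $\wh\Omega_S$ be the product over $O$ of the formal Drinfeld halfplanes. We take the level at $p$ to be the stabilizer of a lattice which is maximal at $S$ and arbitrary at the other primes. Let $\CM$ and $\CM'$ be the flat moduli schemes of abelian varieties over $O$ attached to $V$ and $V'$, cf.\ section \ref{s.int}. Let $J^+\supset J$ be the group of similitudes of $\bigoplus_{v\in S}V'_v$ with multiplier in $\BZ_p^\times$.

\begin{theorem}\label{ThmB}
Assume for each $v\in S$ that $\tau_v$ is the only indefinite place inducing $v$, and that $p\neq2$ if $v$ ramifies in $K$. There are a pro-finite \'etale covering $\CY$ of the $p$-adic completion $\wh\CM'$, equipped with an action of $J^+$, and a $G(\BA_f^p)$-equivariant isomorphism
\[
\wh\CM\simeq(\wh\Omega_S\times\CY)/J^+ .
\]
More precisely, $\wh\Omega_S\times\CY$ is a pro-\'etale $J^+$-torsor over the formal scheme $\wh\CM$.
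\end{theorem}

The assumptions at $S$ are those of \cite{KRZ}; the first is automatic when $F_v=\BQ_p$. Thus Theorem \ref{ThmB} removes from the main theorem of \cite{KR} all conditions at the remaining primes above $p$, together with the condition $F_v=\BQ_p$.

Finally we allow any rank. Let $U$ be the unitary group over $F$ of a central simple $K$-algebra of degree $n$ with an involution of the second kind. A \emph{uniformizing pair} $(v,\tau)$ is either a pair as above, with $n=2$, or a split prime together with a real place of signature $(1,n-1)$ which form a local Drinfeld datum, cf.\ Definition \ref{defpair}.

\begin{theorem}\label{ThmC}
Let $(v,\tau_v)$, for $v$ in a non-empty set $S$ of primes above $p$, be uniformizing pairs. There is an inner form $U'$ of $U$, quasi-split at $S$, compact at the $\tau_v$ and isomorphic to $U$ at all other places, and a $U(\BA_{F,f})$-equivariant isomorphism of diamonds over $\BC_p$,
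\[
\Sh(U)\simeq\Big(\prod_{v\in S}M_v\times\Sh(U')\Big)\Big/\prod_{v\in S}U'(F_v).
\]
Here $M_v$ is a $U'(F_v)$-equivariant $U(F_v)$-torsor over $\Omega^n_{F_v}\otimes_{F_v,\tau_v}\BC_p$.
\end{theorem}

When $U'$ is totally definite, this is a uniformization of the kind proved in \cite{V}. We deduce Theorem \ref{ThmC} from Theorem \ref{general}, which applies to any unitary group and any set $T$ of real places, and which uniformizes a locus that is basic only ``along $T$''.

We point out what is not proved. The integral statement is only for $n=2$, under the stated assumptions at $S$. Descent data are determined only in Theorem \ref{ThmA}, and there over $k$, which may be larger than the local reflex field of $V$.

The proofs draw on several earlier ideas. Isogenies in characteristic $p$ between abelian varieties of different signatures were used by Helm \cite{He}, Tian--Xiao \cite{TX}, Xiao--Zhu \cite{XZ} and Caraiani--Tamiozzo \cite{CT}. The closest work on the generic fiber is that of van Hoften and Sempliner \cite{HS2}, who conjecture isomorphisms between Igusa stacks of inner forms and prove them in many cases, and that of Jiang \cite{Ji} on quaternionic Shimura data. Where such an isomorphism is available, it offers another route to formulas like ours. We do not use these results. Our Proposition \ref{lifting} is a form of Zhang's fiber product formula \cite{Z}, cf.\ also \cite{DHKZ}, and we follow her method, which combines products of points with Serre--Tate theory. We then factor the Hodge--Tate modification according to the real places of $F$, as in work on the plectic conjecture \cite{LH}. The point is that for a uniformizing pair the first factor is always basic, whatever the other factors are. At a split prime the two Shimura varieties involve different endomorphism algebras. There we enlarge $F$ and take Galois fixed points, a device we take from \cite{HS1}. We recognize the fixed locus by its Hecke action, in the manner of Cherednik and Varshavsky.

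In section \ref{s.mod} we set up the moduli problem, and in section \ref{s.change} we show how to change its CM-type. Section \ref{s.pairs} contains the local calculations. Theorems \ref{ThmB}, \ref{ThmA} and \ref{ThmC} are proved in sections \ref{s.int}, \ref{s.rig} and \ref{s.tw}, respectively.

\medskip
\noindent{\bf Notation.} We write $\breve k$ for the completed maximal unramified extension of $k$ in $\BC_p$, and $\Omega^n_{F_v}$ for the complement of the rational hyperplanes in $\BP^{n-1}_{F_v}$. A variety over $k$, or a tower of varieties, is identified with the v-sheaf which it defines on perfectoid spaces over $k$, cf.\ \cite{SW2}. Locally profinite groups are viewed as sheaves, and quotients are quotients of sheaves. The letter $L$ denotes a complete algebraically closed extension of $k$.

\section{Formulation of the moduli problem}\label{s.mod}

Let $D$ be a central simple $K$-algebra with a positive involution $*$. Let $V$ be a \emph{skew-hermitian $D$-module}, i.e., a finitely generated left $D$-module with a perfect alternating $\BQ$-bilinear form $\psi$ such that $\psi(ax,y)=\psi(x,a^*y)$. We write $\psi=\tr_{F/\BQ}\psi_F$, with $\psi_F$ bilinear over $F$. Hermitian spaces are the case $D=K$, via $\psi=\tr_{K/\BQ}\delta^{-1}(\ ,\ )$ with $\bar\delta=-\delta$.

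The algebra $B=\End_D(V)$ is central simple over $K$, say of degree $n$, and carries the adjoint involution. Every involution of the second kind on a central simple $K$-algebra arises in this way. Let $U$ be the isometry group of $V$ over $F$, and $G$ its similitude group over $\BQ$.

Let $\bX$ be the space of $D$-linear complex structures on $V\otimes\BR$ for which $\psi$ is a Riemann form. It is the symmetric space of $U(F\otimes\BR)$. For $\varphi:K\to\BC$, let $r_\varphi$ be the multiplicity of the simple $D\otimes_{K,\varphi}\BC$-module in the complex vector space $V\otimes\BR$. Then $r_\varphi+r_{\bar\varphi}=n$, so $r$ is a generalized CM-type of rank $n$ in the sense of \cite{KR}. A finite projective module with $D$-action is \emph{of type $r$} if its geometric fibers have these multiplicities.

Fix a non-empty set $T$ of real places of $F$. Fix a complete subfield $k\subset\BC_p$ containing the reflex field of $r$, and containing $\varphi(K)$ for all $\varphi$ above $T$.

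\begin{definition}
Let $V'_p$ be a skew-hermitian $D\otimes\BQ_p$-module, isomorphic to $V_p$ as a module. Let $r'$ be a generalized CM-type of rank $n$ which agrees with $r$ outside $T$. For a $k$-algebra $R$, let $\CA(V'_p,r')(R)$ be the set of isomorphism classes of tuples $(A,\iota,\lambda,\zeta,\eta)$, where
\begin{itemize}
\item $A$ is an abelian scheme up to isogeny over $R$, with an action $\iota$ of $D$ such that $\Lie A$ is of type $r'$;
\item $\lambda$ is a $\BQ$-polarization which induces $*$ on $D$;
\item $\zeta:\wh\BZ\simeq\wh\BZ(1)$ is a trivialization of the roots of unity;
\item $\eta:(V\otimes\BA_f^p)\times V'_p\simeq \wh V(A)$ is a $D$-linear isomorphism with the rational Tate module, which carries the given form, composed with $\zeta$, to the Weil pairing.
\end{itemize}
We put $\CA=\CA(V_p,r)$.
\end{definition}

Since $\BA_f^\times=\BQ_{>0}\times\wh\BZ^\times$, this is the moduli problem of \cite[\S5]{K1} at infinite level, with the polarization normalized. By \cite[\S\S7--8]{K1}, $\CA$ is the Shimura variety of $G$ when $n$ is even. Now let $k=\BC_p\simeq\BC$, and let $\zeta_0$ be the standard trivialization. By the Hasse principle for skew-hermitian $D$-modules \cite[Ch.~10, \S6]{S}, the locus $\zeta=\zeta_0$ in $\CA$ is, for any $n$, the tower $\Sh(U)$ with
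\begin{equation}\label{ShU}
\Sh(U)(\BC)=U(F)\bs[\bX\times U(\BA_{F,f})].
\end{equation}
No closure occurs here, because the center of $U$ is compact at infinity.

A \emph{test ring} is a ring $R=R^\circ[1/p]$, where $R^\circ=\prod_iO_{L_i}$ for a family of complete algebraically closed extensions $L_i$ of $k$. Every affinoid perfectoid space over $k$ has a v-cover by some $\Spa(R,R^+)$ with $R$ a test ring: take for the $L_i$ the completed algebraic closures of its residue fields. Hence morphisms of v-sheaves can be constructed, and shown to be isomorphisms, on test rings. The values of our sheaves will not depend on $R^+$.

For a quasi-projective scheme $P$ over $\BZ_p$ we have
\begin{equation}\label{prod}
P(R^\circ)=\prod\nolimits_iP(O_{L_i})=\varprojlim P(R^\circ/p^m),\qquad P(R)\subset\prod\nolimits_iP(L_i).
\end{equation}
For the equalities, partition the index set according to a finite affine cover of $P$. The inclusion holds because $P$ is separated. Moreover, projective modules of constant finite rank over a product of local rings are free. So a $p$-divisible group of constant height over $R^\circ$, or over $R^\circ/p$, is the same as a family of such groups over the factors, and likewise for homomorphisms.

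Choose a $*$-stable order $O_D$, and an $O_D$-stable lattice in the source of $\eta$ on which the form is integral. This singles out a true abelian scheme $A$, with $O_D$-action and a polarization of fixed degree. Such objects, with a level structure prime to $p$, have a quasi-projective moduli scheme over $\BZ_p$. Let $\CA^\circ(V'_p,r')$ be the subsheaf of those points all of whose $L$-valued fibers have good reduction. By \eqref{prod}, its points over a test ring $R$ are those for which $(A,\iota,\lambda)$ extends to $R^\circ$.

\begin{lemma}\label{good}
We have $\CA^\circ=\CA$ if $r_\varphi=0$ for some $\varphi$, and also if $U(F_v)$ is compact modulo its center for some $v\mid p$.
\end{lemma}

\begin{proof}
Suppose that $A$ over $L$ has bad reduction. The rational cocharacter group $N$ of the torus in its Raynaud extension is a non-zero $D$-module. Since $N\otimes L\subset\Lie A$, all $r_\varphi$ are positive. Also $N\otimes\BQ_p(1)$ is a totally isotropic $D$-submodule of $V_p(A)$, with non-zero component at every prime of $K$ above $p$. So $U$ has a proper parabolic subgroup over every $F_v$, $v\mid p$.
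\end{proof}

\section{Change of the generalized CM-type}\label{s.change}

Let $\CX_R$ be the Fargues--Fontaine curve for $\BQ_p$ and the tilt of $R$. We write $\CO$ for its structure sheaf and $i:\infty\to\CX_R$ for the divisor given by the untilt $R$. A vector bundle with $K$-action is a bundle on $\CX_R\otimes_\BQ K$, which is the disjoint union of the curves for the fields $K_w$, $w\mid p$. Each $\varphi:K\to k$ defines an open and closed part $\infty_\varphi$ of the preimage of $\infty$. \emph{These divisors are pairwise disjoint, even when they lie on the same component.} Ranks and degrees are taken on the components.

The covariant Dieudonn\'e module over $A_{\rm cris}(R^\circ/p)$ attaches to a $p$-divisible group $X$ over $R^\circ$ a vector bundle $\CE(X)$ on $\CX_R$. It is functorial in $X\otimes R^\circ/p$ up to isogeny, and $\CE(X^\vee)=\CE(X)^\vee\otimes\CE(\mu_{p^\infty})$. Elements of the Tate module are homomorphisms $\BQ_p/\BZ_p\to X$, so they give sections of $\CE(X)$, compatibly with the pairings. We will use the following results.

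\begin{itemize}
\item[(A)] \cite[Ch.~6 and 8]{FF} On the curve for $K_w$ and $L$, closed points have degree $1$ and algebraically closed residue field, and principal divisors have degree $0$. Every vector bundle is a sum of stable bundles $\CO(s)$, $s\in\BQ$. The ring $\End\CO(s)$ is the central division algebra over $K_w$ of invariant $s$.

\item[(B)] \cite[Prop.~5.1.6, Thm.~B]{SW1}, \cite[\S14.4]{SW2} The sequence
\[
0\lra T_pX\otimes\CO\lra\CE(X)\lra i_*\Lie X[1/p]\lra0
\]
is exact. (This is checked on geometric points.) For $R=L$, the functor $X\mapsto(T_pX,\CE(X))$ is an equivalence with the category of pairs $(\Lambda,\CE)$, where $\Lambda$ is a finite free $\BZ_p$-module and $\Lambda\otimes\CO\subset\CE\subset\Lambda\otimes\CO(\infty)$.

\item[(C)] \cite[Thm.~A, Thm.~5.1.4]{SW1} Over $O_L/p$ the Dieudonn\'e module functor is fully faithful, and $\CE$ is fully faithful on the isogeny category.

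\item[(D)] \cite[Thms.~III.2.4, III.4.5]{FS} Let $H$ be a reductive group over $\BQ_p$. In a family of $H$-bundles, the locus where the geometric fibers are isomorphic to a given semistable $H$-bundle is open. Over this locus the isomorphisms form a torsor under the locally profinite automorphism group of that bundle.
\end{itemize}

\begin{lemma}\label{ff}
Let $X,X'$ be $p$-divisible groups of constant height over $R^\circ$, for a test ring $R$. Then
\[
\Hom(X\otimes R^\circ/p,X'\otimes R^\circ/p)\otimes\BQ=\Hom(\CE(X),\CE(X')).
\]
\end{lemma}

\begin{proof}
Elements of either side are determined by their fibers at the $L_i$. Let $f:\CE(X)\to\CE(X')$. By (C), each fiber $f_i$ comes from a unique quasi-homomorphism $\rho_i$. It suffices to bound the denominators of the $\rho_i$ independently of $i$.

Choose bases of the Dieudonn\'e modules over $A_{\rm cris}(R^\circ/p)$. On the affinoid $|[p^\flat]|=|p|$ of the covering space of $\CX_R$, the map $f$ is a matrix of bounded functions. So there is an $N$ such that all entries of all $p^Nf_i$ have Gauss norm $\leq1$ on this affinoid. These entries lie in $A_{\rm cris}[1/p]\subset A_{\max}[1/p]$. Here the rings are those of $L_i$, and $A_{\max}$ is the $p$-adic completion of $A_{\inf}[[p^\flat]/p]$. Since $A_{\max}$ is the unit ball for this norm \cite[\S1.10]{FF}, the entries lie in $A_{\max}$.

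Frobenius maps $A_{\max}$ into $A_{\rm cris}$. Hence the Frobenius twist $p^N\rho_i^{(p)}$ is integral on Dieudonn\'e modules, and is a homomorphism by (C). Composing it with Frobenius and Verschiebung shows that $p^{N+1}\rho_i$ is a homomorphism.
\end{proof}

For $x\in\CA^\circ(R)$ put $\CE_x=\CE(A[p^\infty])$. Using $\eta$, we regard it as a bundle between $V_p\otimes\CO$ and $V_p\otimes\CO(\infty)$. Using $\zeta$, we identify $\CE(\mu_{p^\infty})$ with $\CO(\infty)$. The polarization then says that $\psi$ extends to a perfect pairing $\CE_x\times\CE_x\to\CO(\infty)$. A map of bundles is called \emph{isometric} if it is $D$-linear and respects the forms. We use the same notation for $\CA^\circ(V'_p,r')$.

\begin{definition}
Let $x'\in\CA^\circ(V'_p,r')(R)$ and $x\in\CA^\circ(R)$ have the same $\zeta$. A \emph{link} from $x'$ to $x$ is a $D$-linear quasi-isogeny $\rho:A'\otimes R^\circ/p\to A\otimes R^\circ/p$ with $\rho^*\lambda=\lambda'$ which respects the level structures away from $p$.
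\end{definition}

A link is unique if it exists. Links can be inverted and composed. The next proposition holds, with the same proof, for any two of our moduli problems.

\begin{proposition}\label{lifting}
Let $R$ be a test ring and $x\in\CA^\circ(R)$. Sending $x'$ to $\CE(\rho)|_{V'_p\otimes\CO}$ is a bijection between
\begin{enumerate}
\item the points $x'\in\CA^\circ(V'_p,r')(R)$ which have a link $\rho$ to $x$, and
\item the isometric injections $j:V'_p\otimes\CO\to\CE_x$ with cokernel $i_*N$, where $N$ is a finite projective $R$-module of type $r'$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map is well defined by (B). Let $j$ be given, and let $\Lambda'\subset V'_p$ be the chosen lattice. Via $j$ we have $\Lambda'\otimes\CO\subset\CE_x\subset\Lambda'\otimes\CO(\infty)$. By (B), this pair defines a $p$-divisible group $X'_i$ with $O_D$-action over each $O_{L_i}$. The form is integral on $\Lambda'$ and has values in $\CO(\infty)$ on $\CE_x$, so it defines $\lambda'_i:X'_i\to X_i'^\vee$. Let $(X',\lambda')$ be the resulting object over $R^\circ$; its Tate module is $\Lambda'$.

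The bundles $\CE(X')$ and $\CE_x$ correspond to two direct summands of $i^*(\Lambda'\otimes\CO(\infty))$ which agree at every $L_i$. So they are equal. By Lemma \ref{ff}, this equality is induced by a quasi-isogeny $X'\to A[p^\infty]$ over $R^\circ/p$, which respects the actions and the polarizations.

Let $A'_0$ be the abelian scheme over $R^\circ/p$ obtained by modifying $A\otimes R^\circ/p$ along this quasi-isogeny. It inherits an $O_D$-action, a polarization and a level structure away from $p$. By the Serre--Tate theorem, $X'$ determines a lifting of these data to all $R^\circ/p^m$, hence to $R^\circ$ by \eqref{prod}. The lifting $A'$ has $T_pA'=\Lambda'$ and $\Lie A'[1/p]=N$. It defines a point $x'$ which maps to $j$.

Suppose that $x'$ and $x''$ give the same $j$. The link between them identifies the pairs $(\Lambda',\CE)$. By (B) and Lemma \ref{ff}, on $p$-divisible groups it is the reduction of an isomorphism which respects the level structures at $p$. By the Serre--Tate theorem, $x'=x''$.
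\end{proof}

We now factor the modification $V_p\otimes\CO\subset\CE_x$. Let
\[
V_p\otimes\CO\subset\CE_x^T\subset\CE_x
\]
be the preimage of the summands of $\Lie A[1/p]$ which belong to the embeddings above $T$. The form $\psi_F$ is perfect on $\CE_x^T$, with values in the twist of $F\otimes\CO$ by the part of $\infty$ which belongs to $T$. Let $r^T$ be the function equal to $r$ above $T$ and to $0$ elsewhere.

Let $\CF$ be a bundle on $\CX_R$, given functorially in $R$, with a $D$-action and a form of the same kind. We define two v-sheaves by
\begin{align*}
M(\CF)(R)&=\{\,m:V_p\otimes\CO\to\CF\text{ isometric, injective, with cokernel $i_*N$ of type }r^T\,\},\\
Z(\CF)(R)&=\{\,(x,\beta)\mid x\in\CA^\circ(R),\ \beta:\CF\simeq\CE_x^T\text{ isometric}\,\}.
\end{align*}
The first is purely local. It is a product of factors $M_u$ indexed by the primes $u\mid p$ of $F$.

A \emph{half-system} is a divisor $\fd=\sum\infty_\varphi$, with one $\varphi$ above each place in $T$. The bundles $\CE_x^T(-\fd)$ and $\CF(-\fd)$ are self-dual, so they are bundles under $\mathrm{Res}_{F/\BQ}U$. We call $\CF$ \emph{basic} if its geometric fibers are semistable on each component of $\CX_L\otimes_\BQ K$. Then (D) gives:

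\begin{lemma}\label{torsor}
If $\CF$ is basic, then $Z(\CF)$ is an $\Aut(\CF)$-torsor over the open subsheaf of $\CA^\circ$ on which the geometric fibers of $\CE^T$ are isometric to $\CF$.\qed
\end{lemma}

\begin{theorem}\label{exchange}
Let $\fd$ be a half-system. Define $r'$ by $r'_\varphi=n$ and $r'_{\bar\varphi}=0$ for $\infty_\varphi$ in $\fd$, and by $r'=r$ outside $T$. For any $V'_p$ put $\CF=(V'_p\otimes\CO)(\fd)$. There is an isomorphism of v-sheaves over $k$,
\[
Z(\CF)\simeq M(\CF)\times\CA^\circ(V'_p,r'),\qquad (x,\beta)\longmapsto(\beta^{-1}|_{V_p\otimes\CO},\,x'),
\]
where $x'$ is the unique point with a link $\rho$ to $x$ such that $\CE(\rho)|_\CF=\beta$. It is equivariant for pairs $(g,g')$ of adelic similitudes which have the same multiplier and agree away from $p$.
\end{theorem}

\begin{proof}
By the choice of $r'$ we have $\CE^T_{x'}=\CF$ for every $x'$. Consider the functor of triples $(x,x',\rho)$, where $\rho$ is a link such that $\CE(\rho)(\CF)=\CE_x^T$. It maps to both sides. We show that both maps are bijective on test rings.

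Given $(x,\beta)$, consider
\[
j:\ V'_p\otimes\CO\subset\CF\xrightarrow{\ \beta\ }\CE_x^T\subset\CE_x .
\]
Its cokernel is an extension of two sheaves with disjoint supports on $\CX_R\otimes_\BQ K$, hence is their direct sum. One has type $r'$ above $T$, and the other has type $r=r'$ outside $T$. By Proposition \ref{lifting} there is a unique $(x',\rho)$ inducing $j$. The maps $\CE(\rho)$ and $\beta$ agree on $V'_p\otimes\CO$, hence on $\CF$.

Given $(m,x')$, the same reasoning shows that the cokernel of
\[
V_p\otimes\CO\xrightarrow{\ m\ }\CF\subset\CE_{x'}
\]
is of type $r$. Proposition \ref{lifting}, with the roles exchanged, gives a unique $x$ and a link $\rho^{-1}$ from $x$ to $x'$ inducing this map. The part of the cokernel above $T$ is $\CF/m(V_p\otimes\CO)$, so $\CE(\rho)(\CF)=\CE_x^T$.

A pair $(g,g')$ rescales $\lambda,\lambda'$ by a common factor, and likewise $\zeta,\zeta'$. So it preserves links. It acts by $m\mapsto g_p'^{-1}mg_p$ and $\beta\mapsto g_p^{-1}\beta g'_p$.
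\end{proof}

\section{Uniformizing pairs}\label{s.pairs}

\begin{definition}\label{defpair}
Let $\tau$ be a real place of $F$ which induces the prime $v$.

\noindent(i) The pair $(v,\tau)$ is \emph{uniformizing of non-split type} if $n=2$, the prime $v$ does not split in $K$, the group $U(F_v)$ is compact, and $r_\varphi=1$ for $\varphi$ above $\tau$.

\noindent(ii) It is \emph{uniformizing of split type} if $n\geq2$, the prime $v$ splits in $K$, and there is a $\varphi$ above $\tau$ with $r_\varphi=1$ such that $D$ has invariant $1/n$ at the prime $w$ induced by $\varphi$.
\end{definition}

We begin with the non-split type. Let $W$ be a skew-hermitian plane over $K_v$. Up to isometry there are two such planes, the anisotropic one and the split one. Let $\ell\subset W\otimes_{K_v,\varphi}L$ be a line, and $\ell^\perp\subset W\otimes_{K_v,\bar\varphi}L$ its orthogonal. Modify $W\otimes\CO$ by allowing a simple pole along $\ell$ at $\infty_\varphi$, and by requiring the value at $\infty_{\bar\varphi}$ to lie in $\ell^\perp$. Call the result $W_\ell$. The $W_\ell$ are precisely the self-dual bundles obtained by raising $W\otimes\CO$ by length one at $\infty_\varphi$ and lowering it by length one at $\infty_{\bar\varphi}$.

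\begin{lemma}\label{plane}
The bundle $W_\ell$ is trivial if and only if $\ell$ is not spanned by an isotropic vector of $W$. In that case the plane $H^0(W_\ell)$ is not isometric to $W$.
\end{lemma}

\begin{proof}
The bundle has rank $2$ and degree $0$. By (A), it is non-trivial exactly when it contains a line bundle of positive degree. Such a line bundle meets $W\otimes\CO$ in a line bundle of degree $\geq0$, which must be $\ell_0\otimes\CO$ for a line $\ell_0\subset W$. So it equals $(\ell_0\otimes\CO)(\infty_\varphi)$. This lies in $W_\ell$ if and only if $\ell_0$ spans both $\ell$ and $\ell^\perp$. That means that $\ell_0$ spans $\ell$ and is isotropic.

Suppose that there is an isometry $W\otimes\CO\simeq W_\ell$. Its determinant is a rational function $f$ on the curve for $K_v$, with $f\bar f=1$ and with divisor $\infty_{\bar\varphi}-\infty_\varphi$. By Hilbert's Theorem 90, $f=g/\bar g$. Every closed point of the curve for $F_v$ has two distinct conjugate preimages. The orders of $g$ at two conjugate points are equal, except for the pair $\infty_\varphi,\infty_{\bar\varphi}$, where they differ by one. So the divisor of $g$ has odd degree, contradicting (A).
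\end{proof}

\begin{proposition}\label{uniform}
Let $(v,\tau_v)$, $v\in S$, be uniformizing pairs, and put $T=\{\tau_v\mid v\in S\}$.
\begin{enumerate}
\item We have $\CA^\circ=\CA$.
\item The bundles $\CE_x^T$, for $x\in\CA(L)$, are basic and isometric to each other. For $v\in S$, the automorphism group of the $v$-component is the quasi-split inner form of $U(F_v)$. For $u\notin S$, the $u$-component is $V_u\otimes\CO$.
\item Let $\CF$ have geometric fibers in this isometry class. Assume either that $k=\BC_p$ and $\CF$ is pulled back from $\CX_{\BC_p}$, or that $D=K$ and $\CF$ is as in Theorem \ref{exchange}. Then, for $v\in S$, the factor $M_v$ of $M(\CF)$ is a $U(F_v)$-torsor over $\Omega^n_{F_v}\otimes_{F_v,\tau_v}k$, equivariantly for $\Aut(\CF_v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemma \ref{good}, and the assertion for $u\notin S$ is clear. Fix $v\in S$.

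\emph{Non-split type.} The algebra $D_v$ has an involution of the second kind, hence is split. By Morita equivalence we may assume that $D_v=K_v$. The $v$-component of $\CE_x^T(-\infty_{\bar\varphi})$ is of the form $(V_v)_\ell$. Since $V_v$ is anisotropic, Lemma \ref{plane} shows that it is isometric to $V'_v\otimes\CO$, where $V'_v$ is the split plane. This proves (2).

For (3) we have $\CF_v=(V'_v\otimes\CO)(\infty_{\bar\varphi})$. The image of $m\in M_v$ is of the form $(V'_v)_\ell$, with $\varphi$ and $\bar\varphi$ interchanged. Thus $M_v$ is the sheaf of isometries $V_v\otimes\CO\simeq(V'_v)_\ell$ over the projective line of $V'_v\otimes_{K_v,\bar\varphi}k$. Write $V'_v=K_v\otimes_{F_v}F_v^2$, with the form induced by a symplectic form on $F_v^2$. The isotropic lines form $\BP^1(F_v)$, and the similitudes form $K_v^\times\GL_2(F_v)$. Now (3) follows from Lemma \ref{plane} and (D).

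\emph{Split type.} The $\bar w$-component is dual to the $w$-component, so we need only consider the latter, without its form. By Morita equivalence we may assume that $D_w=\Delta$ is the division algebra of invariant $1/n$. Then $V_w$ has rank one over $\Delta$.

Suppose that $\Delta$ acts on a semistable bundle of slope $s$ and rank $na$. By (A), the centralizer of $\Delta$ is a central simple algebra of degree $a$ and invariant $s-1/n$. Hence $a$ and $a(s-1/n)$ are integers, which gives
\begin{equation}\label{cong}
\deg\equiv a\pmod n .
\end{equation}
The bundle $\CE^T_{x,w}$ has rank $n^2$ and contains a trivial bundle with colength $n$. So its slope is $1/n$, and its subbundles have degree $\leq n$. If it were not semistable, the first step of its Harder--Narasimhan filtration would have some rank $na$ and degree $>a$. By \eqref{cong} this degree would be at least $a+n$, which is impossible. By (A) and the Skolem--Noether theorem, $\CE^T_{x,w}\simeq\CO(1/n)\otimes_{F_v}F_v^n$, with $\Delta$ acting on the first factor. Its automorphism group is $\GL_n(F_v)$. This proves (2).

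The possible images of $m$ are the kernels of the maps from this bundle to $\CO(1/n)|_{\infty_\varphi}$ defined by non-zero linear forms $z$ on $L^n$. Such a kernel has degree $0$. Suppose that it is not trivial. The first step of its Harder--Narasimhan filtration has rank $na$ and degree in $(0,a]$, with $a<n$. By \eqref{cong} the degree is $a$. So this step is $\CO(1/n)\otimes H$, for a non-zero subspace $H\subset F_v^n$ on which $z$ vanishes. Conversely, such an $H$ makes the kernel non-trivial. Therefore the kernel is trivial, and hence isomorphic to $V_w\otimes\CO$, exactly for $z\in\Omega^n_{F_v}$. We conclude by (D).
\end{proof}

For the split type, $M_v$ is the Drinfeld tower at infinite level, cf.\ \cite[\S7]{SW1}. We will not need this.

\section{Integral uniformization}\label{s.int}

In this section we prove Theorem \ref{ThmB}. So $D=K$, $n=2$ and $T=\{\tau_v\mid v\in S\}$. Let $r'$ be the CM-type of $V'$. By assumption, $r'_\varphi\in\{0,2\}$ for \emph{all} $\varphi$ which induce a prime of $S$. For an abelian scheme with $O_K$-action we write $A[p^\infty]=X_S\times X^S$, where $X_S=\prod_{v\in S}X_v$.

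We first define the models. Let $\Lambda=\bigoplus_{u\mid p}\Lambda_u\subset V_p$ be an $O_K$-lattice on which $\psi$ is integral. For $v\in S$ we take for $\Lambda_v$ the unique maximal such lattice in the anisotropic plane $V_v$. It is self-dual if $v$ is ramified in $K$, and of colength one in its dual if $v$ is inert, cf.\ \cite[\S4]{KR}. The sum $\Lambda^S$ of the other components is arbitrary. Let $\Lambda'=\bigoplus_{v\in S}\Lambda'_v\oplus\Lambda^S$. Here $\Lambda'_v\subset K_v\otimes F_v^2$ is spanned by a lattice of $F_v^2$ which is small enough for the form to be integral. Both $\Lambda_v$ and $\Lambda'_v$ have similitudes with any given multiplier in $\BZ_p^\times$.

Fix a sufficiently small open compact subgroup $C^p\subset G(\BA_f^p)=G'(\BA_f^p)$. Let $\CM^\nv$ be the quasi-projective $O$-scheme of tuples $(A,\iota,\lambda,\bar\eta^p)$, taken up to isogeny prime to $p$. Here $\iota$ is an action of $O_K$, and $\bar\eta^p$ is a level-$C^p$-structure. The polarization $\lambda$ induces the conjugation on $K$, is normalized so that the multiplier of $\eta^p$ is a unit, and has degree with $p$-part $[\Lambda^\vee:\Lambda]$. The Shimura variety of level $C^p\cdot\mathrm{Stab}(\Lambda)$ is open and closed in the generic fiber. We let $\CM$ be its scheme-theoretic closure. In the situation of \cite{KRZ}, this is the base change to $O$ of the moduli scheme defined there, since that scheme is flat. We define $\CM'\subset\CM'^{\nv}$ in the same way from $(V',\Lambda')$.

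By the remark on multipliers, an $O_{\BC_p}$-point of $\CM^\nv$ lies in $\CM$ if and only if it satisfies the following two conditions.
\begin{itemize}
\item[(a)] For $v\in S$, the group $X_v$ has type $r$ and its Tate module is isometric to $\Lambda_v$.
\item[(b)] The group $X^S$ has type $r$ and its Tate module is isometric to $\Lambda^S$ up to a factor in $\BZ_p^\times$.
\end{itemize}
For $\CM'$ the conditions are (b) and the analogue (a$'$) of (a) for $(r',\Lambda'_v)$.

Let $v\in S$ and $d_v=[F_v:\BQ_p]$. Let $I_v\subset O_{K_v}\otimes_{\BZ_p}O$ be the common kernel of the embeddings $\varphi$ inducing $v$ with $r'_\varphi=2$. The quotient by $I_v$ is free of rank $d_v$ over $O$. Consider a $p$-divisible group $X$ of height $4d_v$ and dimension $2d_v$ with $O_{K_v}$-action. Borrowing a term of \cite{KRZ}, we call $X$ \emph{banal} if $I_v\Lie X=0$. By flatness, the universal group $X_v$ over $\CM'$ is banal, and so is its dual, with the conjugate action. The next lemma is close to the results of \cite{KRZ} on banal CM-types; we give a direct proof.

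\begin{lemma}\label{banal}
Banal groups, and $O_{K_v}$-linear homomorphisms between them, lift uniquely along nilpotent thickenings of $O$-schemes on which $p$ is nilpotent. If $X,X'$ are banal over a noetherian such scheme, then $\Hom_{O_{K_v}}(X,X')$ is represented by a limit of finite \'etale schemes.
\end{lemma}

\begin{proof}
The value $\mathbb D$ of the Dieudonn\'e crystal on the base, or on a thickening, is locally free of rank $2$ over the tensor product of $O_{K_v}$ with the structure sheaf \cite[3.23]{RZ}. Comparing ranks, we see that $X$ is banal if and only if its Hodge filtration is $I_v\mathbb D$. The first assertion follows from Grothendieck--Messing theory.

For the second assertion we may therefore assume that the base is reduced. Let $\pi$ be a uniformizer of $K_v$, and $q=p^f$ the order of its residue field. At a geometric point, write the Dieudonn\'e module as $\bigoplus_{j\in\BZ/f}N_j$. The image of Verschiebung is $\bigoplus\pi^{a_j}N_j$, where the $a_j$ are determined by $I_v$ and $\sum a_j=d_v$. Hence the kernel of the $q$-Frobenius of $X$ is $X[\pi^{d_v}]$ in every fiber, and so also over the reduced base.

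The $q$-Frobenius thus factors as $\Phi\circ\pi^{d_v}$, with an isomorphism $\Phi:X\to X^{(q)}$. Every $O_{K_v}$-linear homomorphism commutes with $\Phi$, after any base change. A vector bundle with an isomorphism to its pullback under the $q$-Frobenius is the same as an \'etale $\BF_q$-local system. Applying this to coordinate rings, we see that the homomorphisms $X[p^m]\to X'[p^m]$ which commute with $\Phi$ and $O_{K_v}$ form a finite \'etale scheme. Now pass to the limit over $m$.
\end{proof}

The special fiber of $\CM'$ is non-empty by Lemma \ref{good}. Take the polarized group $X_S$ at one of its closed points, and let $X'_S=\prod X'_v$ be its banal lifting to $O$. Over $O_{\BC_p}$, the bundle of a banal group is a fixed twist of $T_pX\otimes\CO$. So by (B), homomorphisms of banal groups over $O_{\BC_p}$ are the same as $O_{K_v}$-linear maps of Tate modules. Together with Lemma \ref{banal}, this has two consequences. First, $J^+$ is the sheaf of self-quasi-isogenies of $X'_S$ which are $O_K$-linear and preserve the polarization up to $\BZ_p^\times$. Second, at every closed point of the special fiber of $\CM'$, the polarized group $X_S$ is isomorphic to the reduction of $X'_S$. Indeed, by flatness such a point lifts to $O_{\BC_p}$.

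Let $\CY\to\wh\CM'$ be the functor of $O_K$-linear isomorphisms $\alpha:X_S\simeq X'_S$ which preserve the polarization up to $\BZ_p^\times$. By Lemma \ref{banal} and these remarks, it is a pro-finite \'etale torsor under the stabilizer of $\bigoplus_{v\in S}\Lambda'_v$ in $J^+$.

We now recall the local theorem of Kudla, Rapoport and Zink \cite[\S1.3]{KRZ}. Consider the formal moduli space over $O$ of tuples $(X_v,\iota,\lambda,\varrho)$. Here $\lambda$ is principal if $v$ is ramified in $K$, and has kernel of order $[\Lambda_v^\vee:\Lambda_v]$ if $v$ is inert. The map $\varrho$ is an $O_{K_v}$-linear quasi-isogeny to a framing object, respecting the polarizations. Let $\CN_v$ be the closed formal subscheme defined by the Kottwitz and Eisenstein conditions for $r$. On $O_{\BC_p}$-points these conditions say only that the type is $r$. Their theorem states that, for a suitable isoclinic framing object with quasi-split unitary group of quasi-isogenies, there is a unique $\mathrm{SL}_2(F_v)$-equivariant isomorphism
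\begin{equation}\label{KRZ}
\CN_v\simeq\wh\Omega^2_{F_v}\,\wh\otimes_{O_{F_v},\tau_v}\,O .
\end{equation}
By (A) and (C), an isoclinic framing object is determined up to isogeny by a skew-hermitian plane, whose unitary group is its group of quasi-isogenies. So we may frame by the reduction of $X'_v$. Put $\CN=\prod_{v\in S}\CN_v$. The group $J^+$ acts on $\CN$, by changing $\varrho$ and rescaling $\lambda$. By the uniqueness of \eqref{KRZ}, the isomorphism $\CN\simeq\wh\Omega_S$ is $J^+$-equivariant.

\begin{lemma}\label{points}
A polarized group $X_S$ with $O_K$-action over $O_{\BC_p}$ satisfies {\rm(a)} if and only if it underlies a point of $\CN$.
\end{lemma}

\begin{proof}
In both cases $X_v$ has type $r$. Let $\mathfrak e$ be the sum of the $\infty_\varphi$, for $\varphi$ inducing $v$ with $r'_\varphi=2$, and let $W=V_p(X_v)$. Since $\tau_v$ is the only indefinite place inducing $v$, we have
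\[
\CE(X_v)(-\mathfrak e)=W_\ell\ \text{ for some }\ell,\qquad \CE(X'_v)(-\mathfrak e)=V'_v\otimes\CO .
\]
By (C), a framing $\varrho$ exists if and only if these two bundles are isometric. By Lemma \ref{plane}, this happens if and only if $W$ is anisotropic. In that case the condition on the degree of $\lambda$ says that $T_pX_v$ is the maximal lattice.
\end{proof}

At a closed point of the special fiber of $\CM$, let $R_S$ and $R^S$ be the universal deformation rings over $O$ of $X_S$ and $X^S$, with their actions and polarizations. Let $\bar R_S$ and $\bar R^S$ be their quotients by the intersection of the kernels of all points, with values in finite extensions of $O$, which satisfy (a) and (b), respectively. We use the notation $\bar R^S$ also for points of $\CM'$, and $\bar R_S$ also for points of $\CN$.

\begin{lemma}\label{rings}
The completed local rings of $\CM$, $\CM'$ and $\CN$ at $\bar\BF_p$-points are $\bar R_S\,\wh\otimes_O\bar R^S$, $\bar R^S$ and $\bar R_S$, respectively.
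\end{lemma}

\begin{proof}
By the Serre--Tate theorem, the completed local ring of $\CM^\nv$ is $R_S\wh\otimes R^S$. The scheme $\CM$ is excellent, reduced and flat, so its completed local ring is reduced and flat. This quotient of $R_S\wh\otimes R^S$ is therefore determined by its points in finite extensions of $O$. These are the pairs of points satisfying (a) and (b). Such pairs also separate the elements of $\bar R_S\wh\otimes\bar R^S$. To see this, write the flat topological $O$-module $\bar R^S$ as a product of copies of $O$, and evaluate in one variable at a time. This proves the first case.

The same argument applies to $\CM'$. There the first factor is $O$, since by Lemma \ref{banal} there is just one deformation satisfying (a$'$). It also applies to $\CN$, by Lemma \ref{points}, because the completed local rings of $\CN$ are reduced and flat by \eqref{KRZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
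We work over $O$-schemes on which $p$ is nilpotent. There, quasi-isogenies lift uniquely along nilpotent thickenings. An abelian scheme can be modified along any quasi-isogeny of its $p$-divisible group \cite[6.13]{RZ}.

For $g\in J^+$ and $(A',\alpha)\in\CY$, modify $A'$ at $S$ along $g\alpha$. This gives a point of $\CM'^{\nv}$ whose $S$-part is identified with $X'_S$, and whose part $X^S$ is unchanged. By Lemma \ref{rings}, the resulting morphism $\CY\to\CM'^{\nv}$ factors through $\CM'$ on completed local rings at all closed points. Hence it factors through $\CM'$. So $J^+$ acts on $\CY$.

Given $(X_S,\varrho)\in\CN$ and $(A',\alpha)\in\CY$, let $A$ be the modification of $A'$ at $S$ along $\alpha^{-1}\varrho$. Its $S$-part is $X_S$, and it inherits the action, the polarization and the level structure of $A'$. This defines a $J^+$-invariant and $G(\BA_f^p)$-equivariant morphism
\[
\Theta:\CN\times\CY\lra\wh\CM^\nv .
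\]
A point of the source is determined by its image $A$ together with the quasi-isogeny $\varrho$ from the $S$-part of $A$ to $X'_S$. Therefore two points with the same image differ by a unique section of $J^+$.

Fix $m$ and a quasi-compact open subscheme $N\subset\CN\otimes O/p^m$. As $\CM^\nv$ is of finite presentation, the restriction of $\Theta$ to $N\times\CY$ factors through $N\times\CY_0$, where $\CY_0$ is a finite \'etale covering of $\wh\CM'$ in the tower $\CY$. By Lemma \ref{rings}, this morphism of schemes of finite type factors through $\CM\otimes O/p^m$, and induces isomorphisms on completed local rings at closed points. Hence it is \'etale.

It remains to see that these \'etale morphisms are jointly surjective. A closed point of the special fiber of $\CM$ lifts to an $O_{\BC_p}$-point $A$. By Lemma \ref{points}, its $S$-part has a framing $\varrho$. Modify $A$ along $\varrho$ over each $O_{\BC_p}/p^m$. We obtain an $O_{\BC_p}$-point $A'$ of $\CM'^{\nv}$ with $S$-part $X'_S$. It satisfies (a$'$) and (b), so it defines a point of $\CY$. By construction $\Theta((X_S,\varrho),A')=A$.

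Thus $\Theta$ maps to $\wh\CM$ and has sections locally for the pro-\'etale topology. It is therefore a $J^+$-torsor over $\wh\CM$.
\end{proof}

\section{Rigid-analytic uniformization}\label{s.rig}

We keep $D=K$, $n=2$ and $T=\{\tau_v\mid v\in S\}$, but drop the assumptions of Theorem \ref{ThmB}. The groups $X_v$ then need not be isoclinic, and $\CE^T$ takes their place.

\begin{proof}[Proof of Theorem \ref{ThmA}]
The CM-type $r'$ of $V'$ is attached to a half-system $\fd$ as in Theorem \ref{exchange}. Put $\CF=(V'_p\otimes\CO)(\fd)$. Since $n$ is even, Lemma \ref{good} gives $\Sh=\CA^\circ$ and $\Sh'=\CA^\circ(V'_p,r')$. By the proof of Proposition \ref{uniform}, every geometric fiber of $\CE^T$ is isometric to $\CF$. So by Lemma \ref{torsor}, $Z(\CF)$ is a torsor over all of $\Sh$.

For $u\notin S$, the $u$-components of $\CF$ and of $\CE^T$ both equal $V_u\otimes\CO$. Let $Z_S\subset Z(\CF)$ be the subsheaf on which $\beta_u=\mathrm{id}$ for all these $u$. It is a $J$-torsor over $\Sh$. Theorem \ref{exchange} restricts to an isomorphism
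\[
Z_S\simeq M_S\times\Sh',\qquad M_S=\prod\nolimits_{v\in S}M_v .
\]
By Proposition \ref{uniform}, $M_S$ is a $U_S$-torsor over $\Omega_S$.

This isomorphism is equivariant for the group $\tilde G$ of pairs $(g,g')\in G(\BA_f)\times G'(\BA_f)$ which have the same multiplier and agree outside $S$. A hermitian plane over $K_v$ is isometric to each of its multiples, so all multipliers occur at $S$. Hence the projections identify $\tilde G/J$ with $G(\BA_f)$, and $\tilde G/U_S$ with $G'(\BA_f)$. Dividing by $J$ gives the first assertion.

Let $\tilde C\subset\tilde G$ be the preimage of $C$. It contains $U_S$, and $\tilde C/U_S=C'$. Therefore
\[
\Sh_C=(M_S\times\Sh')/\tilde C=(\Omega_S\times\Sh')/C' .\qedhere
\]
\end{proof}

\section{Twisted unitary groups}\label{s.tw}

We return to general $(D,V)$ and $T$. We take $k=\BC_p\simeq\BC$, and restrict all moduli spaces to the locus $\zeta=\zeta_0$. A basic bundle may have non-integral slopes, as happens for pairs of split type. Then Theorem \ref{exchange} does not apply directly.

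\begin{theorem}\label{general}
Let $x_0\in\Sh(U)(\BC_p)$ be a point of good reduction such that $\CF=\CE^T_{x_0}$ is basic. There is a central simple $K$-algebra $B'$ with an involution of the second kind, with unitary group $U'$, such that:
\begin{enumerate}
\item As algebras with involution, $B'\otimes\BA_f^p=B\otimes\BA_f^p$ and $B'\otimes\BQ_p=\End_D(\CF)$.
\item The group $U'$ is compact at the places in $T$. At the other real places it is identified with $U$, together with its symmetric domain.
\item There is an isomorphism $Z(\CF)\simeq M(\CF)\times\Sh(U')$ which is equivariant for $U(\BA_{F,f})\times U'(F\otimes\BQ_p)$.
\end{enumerate}
Consequently, the open part of the good reduction locus of $\Sh(U)$ on which $\CE^T$ is isometric to $\CF$ is isomorphic to $(M(\CF)\times\Sh(U'))/U'(F\otimes\BQ_p)$.
\end{theorem}

We need two lemmas on complex Shimura varieties. Let $F_1/F$ be a totally real finite Galois extension with group $\Gamma$, and put $K_1=KF_1$. The group $\Gamma$ acts on $U(\BA_{F_1,f})$. It also acts on the symmetric domain of $U_{F_1}$, by permuting the factors. This gives an action on $\Sh(U_{F_1})$, which we call the \emph{natural} action.

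\begin{lemma}\label{fixed}
For every reduced $\BC$-algebra $R$ we have $\Sh(U)(R)=\Sh(U_{F_1})(R)^\Gamma$.
\end{lemma}

\begin{proof}
The map $\Sh(U)\to\Sh(U_{F_1})$ is a closed immersion \cite[Prop.~1.15]{De}, and the fixed locus is closed. The scheme $\Sh(U_{F_1})$ is integral over a variety, hence Jacobson. So it suffices to compare complex points.

Let $[h,g]$ be fixed. Then $\gamma(h,g)=q_\gamma(h,g)$ with $q_\gamma=\gamma(g)g^{-1}\in U(F_1)$. The cocycle $\gamma\mapsto q_\gamma^{-1}$ is visibly trivial at all finite places. It is trivial at the real places because they split in $F_1$. By the Hasse principle for $U$, we have $q_\gamma=\gamma(q)q^{-1}$ for some $q\in U(F_1)$. Then $q^{-1}(h,g)$ is $\Gamma$-invariant, so it lies in $\bX\times U(\BA_{F,f})$.
\end{proof}

\begin{lemma}\label{rigid}
Let $B_1$ be a central simple $K_1$-algebra with an involution of the second kind. Let $H$ be its unitary group over $F_1$, and let $Y=\Sh(H)$, with symmetric domain $\bX_1$. Let $\theta$ be an $\BA_f$-linear action of $\Gamma$ on the algebra with involution $B_1\otimes\BA_f$, inducing the Galois action on $K_1$. Suppose that $\Gamma$ acts on the complex tower $Y$, fixes a point $[h_0,1]$, and satisfies
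\[
\gamma(yg)=\gamma(y)\theta_\gamma(g),\qquad g\in H(\BA_{F_1,f}).
\]
Then $\theta$ preserves $B_1$. If $U'$ is the unitary group of $B'=B_1^\Gamma$, then the given action is the natural action on $Y=\Sh(U'_{F_1})$.
\end{lemma}

\begin{proof}
The group $H(F_1)$ acts freely and properly discontinuously on $\bX_1\times H(\BA_{F_1,f})$. So the path component of $[h_0,1]$ in $Y(\BC)$ is the injective image of $\bX_1\times\{1\}$. Its stabilizer in $H(\BA_{F_1,f})$ is $H(F_1)$. Since $\Gamma$ preserves this component, $\theta$ preserves $H(F_1)$.

The group $H(F_1)$ spans $B_1$ over $\BQ$. Indeed, it is Zariski dense in $\mathrm{Res}_{F_1/\BQ}H$, and the simple factors of $B_1\otimes\BC$ give pairwise non-isomorphic irreducible representations of this group. So $\theta$ preserves $B_1$, and $B_1=B'\otimes_FF_1$ by Galois descent.

Write $\gamma[h,1]=[\gamma_\bX h,1]$. The map $\gamma_\bX$ lifts an isomorphism of varieties of finite level to the universal coverings, so it is holomorphic. It satisfies $\gamma_\bX(qh)=\theta_\gamma(q)\gamma_\bX(h)$ for $q\in H(F_1)$, hence for $q\in H(F_1\otimes\BR)$ by real approximation. So $\gamma_\bX$ is the map induced by $\theta_\gamma$ on the space of maximal compact subgroups. In particular, the factors of $\bX_1$ above a real place $\tau$ of $F$ all induce the same complex structure on the symmetric space of $U'$ at $\tau$. Finally $\gamma[h,g]=[\gamma_\bX h,\theta_\gamma g]$, which is the natural action.
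\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
\emph{Step 1: enlarging $F$.} Choose $F_1$ such that its local degrees over $F$ at all primes above $p$ are divisible by $n$. A layer of the cyclotomic $\wh\BZ$-extension will do. Put $D_1=D\otimes_FF_1$ and $V_1=V\otimes_FF_1$, with the form $\tr_{F_1/\BQ}(\psi_F\otimes F_1)$. Let $T_1$ be the set of places above $T$.

In modular terms, the embedding $\Sh(U)\subset\Sh(U_{F_1})$ is $A\mapsto A\otimes_FF_1$, and the natural action is
\[
\gamma(A,\iota,\lambda,\eta)=(A,\iota\circ\gamma^{-1},\lambda,\eta\circ\gamma^{-1}).
\]
Put $\CF_1=\CF\otimes_FF_1$, and form $Z_1=Z(\CF_1)$ and $M_1=M(\CF_1)$ for $(D_1,V_1,T_1)$. The group $\Gamma$ acts on $Z_1$ by $(x,\beta)\mapsto(\gamma x,\gamma\beta\gamma^{-1})$, and on $M_1$ by conjugation. The map $Z_1\to M_1$ is equivariant. Test rings are reduced, and $A$ has good reduction if and only if $A\otimes_FF_1$ has. So Lemma \ref{fixed} and Galois descent give
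\begin{equation}\label{inv}
Z_1^\Gamma=Z(\CF),\qquad M_1^\Gamma=M(\CF).
\end{equation}

\emph{Step 2: the exchange over $F_1$.} The bundle $\CF_1$ is basic. Its slope at a prime $w_1$ of $K_1$ is
\[
s(w_1)=\frac1n\sum r_{\varphi_1|K},
\]
where $\varphi_1$ runs over the embeddings above $T_1$ which induce $w_1$. Let $w$ be the prime of $K$ below $w_1$. Then $s(w_1)$ is $[K_{1,w_1}:K_w]$ times the slope of $\CF$ at $w$. If $w=\bar w$, the latter slope is an integer. If $w\neq\bar w$, the degree is divisible by $n$. So $s(w_1)$ is always an integer.

There is a half-system $\fd$ for $T_1$ with exactly $s(w_1)$ members at each $w_1$. If $w_1=\bar w_1$, any choice has this property. Otherwise, choose $s(w_1)$ of the embeddings which induce $w_1$, together with the conjugates of the remaining ones. By (A), $\CF_1(-\fd)=W_p\otimes\CO$ for a skew-hermitian $D_1\otimes\BQ_p$-module $W_p$. Theorem \ref{exchange} gives
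\begin{equation}\label{overF1}
Z_1\simeq M_1\times Y,
\end{equation}
where $Y$ is the locus $\zeta=\zeta_0$ in $\CA^\circ(W_p,r')$.

Let $y_0\in Y(\BC)$ be the image of $(x_0,\mathrm{id})$, and let $W$ be the first rational homology group of its abelian variety. It is a skew-hermitian $D_1$-module of type $r'$. The level structure identifies $W\otimes\BA_f$ with $(V_1\otimes\BA_f^p)\times W_p$. Put $B_1=\End_{D_1}(W)$, and let $H$ be its unitary group. As $H$ is compact at $T_1$, Lemma \ref{good} and \eqref{ShU} show that $Y=\Sh(H)$. This is a tower of projective varieties, and $y_0$ has the form $[h_0,1]$. Moreover
\[
B_1\otimes\BA_f=\big((B\otimes\BA_f^p)\times\End_D(\CF)\big)\otimes_FF_1 .
\]
Let $\theta$ be the action of $\Gamma$ through the last factor.

\emph{Step 3: the action on $Y$.} By the uniqueness statement in Theorem \ref{exchange}, two points $(x,\beta)$ and $(\tilde x,\tilde\beta)$ of $Z_1(R)$ have the same image in $Y(R)$ if and only if there is a link $\rho$ from $x$ to $\tilde x$ with $\CE(\rho)\beta=\tilde\beta$. This condition does not mention $\fd$. It is preserved by $\Gamma$, because the same quasi-isogeny $\rho$ is a link from $\gamma x$ to $\gamma\tilde x$. The map $Z_1(R)\to Y(R)$ is surjective for all test rings, since $M_1(\BC_p)\neq\emptyset$.

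Hence $\Gamma$ acts on the v-sheaf $Y$, and \eqref{overF1} is equivariant for the diagonal action. This action fixes $y_0$. It satisfies $\gamma(yg)=\gamma(y)\theta_\gamma(g)$, because the same formula holds on $Z_1$. In particular, $\gamma$ induces isomorphisms of diamonds $Y/C\to Y/\theta_\gamma(C)$ for neat open compact subgroups $C$. Smooth rigid spaces over $\BC_p$ embed fully faithfully into diamonds over $\BC_p$ \cite[Prop.~10.2.3]{SW2}. By rigid GAGA, these isomorphisms are algebraic.

\emph{Step 4: fixed points.} Lemma \ref{rigid} now yields $B'$ and $U'$. Assertion (1) holds by the definition of $\theta$. Assertion (2) holds because $U'$ at a real place $\tau$ is $H$ at any place above $\tau$, and $W$ has type $r'$. By Lemma \ref{fixed}, $Y^\Gamma=\Sh(U')$. Taking $\Gamma$-invariants in \eqref{overF1} and using \eqref{inv} gives (3). The last assertion follows from Lemma \ref{torsor}.
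\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Apply Theorem \ref{general} with $T=\{\tau_v\mid v\in S\}$ and any point $x_0$. By Proposition \ref{uniform}, its hypothesis holds, the open part in question is all of $\Sh(U)$, and $U'$ and the $M_v$ are as stated. For $u\notin S$, the factor $M_u$ is the group $U(F_u)=U'(F_u)$, and it cancels in the quotient.
\end{proof}

\end{document}
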